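\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[A gapped phase which is not a fixed point]
{A stable gapped phase which is not an $s$-source fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

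\begin{abstract}
We show that the ground space of a topologically ordered commuting projector
Hamiltonian inherits the approximate tensor decompositions of any one of its
ground states. We apply this to a translation invariant Hamiltonian, with a
stable gap, on the three-dimensional torus of side $L$. If a unitary of range
$L/100$ splits a ground state into factors, up to a small constant error, then
one factor lives in a space of dimension at least $9^L/4$. We deduce that the
phase is not a generalized $s$-source fixed point for any scale factor, which
disproves a conjecture of Swingle and McGreevy. We also deduce that a branching
MERA approximating a ground state must have bond dimension exponential in $L$.
\end{abstract}

\maketitle

\section{Introduction}

One rigidity property underlies the results of this paper. If a single ground
state of a topologically ordered commuting projector Hamiltonian is close to a
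tensor product, then so is the entire ground space. We use this to disprove the
conjecture of Swingle and McGreevy \cite[Conjecture\,1]{sm} that every stable
gapped phase is a generalized $s$-source fixed point of the renormalization
group. Roughly, the conjecture says that a large system can always be assembled
by a quasi-local unitary from several interleaved systems of half the size, and
that these can be assembled in the same way, with the same bounds at every
stage (see Definition~\ref{def:scheme} below).

There are three topics. We list them first, and then discuss each together
with the earlier work on it.

1) We prove the rigidity property, with an error that does not depend on the
size of the system or on the number of factors.

2) We show that a certain layered gauge theory in three dimensions is almost
indecomposable: in any splitting, one factor carries all of its degeneracy, up
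to a factor of $4$.

3) We conclude that the phase of this theory has no $s$-source renormalization
scheme, and that its ground states have no efficient branching MERA.

All Hilbert spaces are finite dimensional. The following conventions are in
force throughout.
\begin{itemize}
\item A \emph{state} is a unit vector, a \emph{projector} is an orthogonal
projector, and a \emph{contraction} is an operator of norm at most $1$. The
operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$.
\item Space is the unit torus $\T=(\mathbb R/\Z)^3$ with the supremum metric.
Thus a large lattice is one with a small mesh. For $X\subset\T$, $X^{+t}$ is
the set of points at distance at most $t$ from some point of $X$.
\item The letter $r$ always stands for $1/100$.
\item $O(\ep)$ denotes a number, vector or operator whose norm is at most an
\emph{absolute} constant times $\ep$.
\end{itemize}

\subsection{Factorization of ground spaces}
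Let $P$ be the ground space projector of a commuting projector Hamiltonian with
local topological order (Definition~\ref{def:code}), and let $\psi$ be a ground
state. Suppose that a unitary $U$ has range $r$ up to an error $\ep$, and that
\[
\|U\psi-\varphi_1\otimes\dots\otimes\varphi_m\|\le\ep .
\]
Each $\varphi_i$ is a state of its own collection of spins, which may be spread
over the whole torus. We do not assume that $\varphi_i$ is the ground state of
anything. We show in Theorem~\ref{thm:factor} that there are projectors $P_i$
with
\[
UPU^*=P_1\otimes\dots\otimes P_m+O(\ep^{1/4}).
\]

The idea of extracting invariants of a phase from one ground state, in a way
that survives circuits of range proportional to the size of the system, is found
in Haah's work \cite{h2}. Our use of Uhlmann's theorem to pass from the absence
of correlations to local operations is familiar from quantum error correction
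(see \cite{fhkk}). The products of local tests which we use to approximate $P$
are in the spirit of the detectability lemma \cite{aalv}. The point here is that
each of these steps can be carried out factor by factor.

\subsection{A layered gauge theory}
Take $L$ parallel copies of the two-dimensional $\Z/3$ toric code, and gauge the
charge conjugation which acts on all of them at once. The result is a commuting
projector Hamiltonian $H$ on the cubic lattice, with a spin of dimension $72$ at
each site. We do not claim this model as new. It is a variant of Kitaev's quantum
double \cite{k}, of the kind attached to a group and a normal subgroup by
Tantivasadakarn, Ji and Vijay \cite{tjv}. Related gaugings are due to Bulmash and
Barkeshli \cite{bb} and to Prem and Williamson \cite{pw}. We prove all the
properties of $H$ that we need.

The gap of $H$ is stable, and its ground space has dimension $9^L+7$. Our main
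result about it, Theorem~\ref{thm:main}, is that for $\ep$ below an absolute
constant, one of the states $\varphi_i$ above must lie in a space of dimension at
least $(9^L+7)/4$. The reason is that one bit of information, a holonomy of the
$\Z/2$ gauge field, switches off the degeneracy of all the layers together. We
show that this bit belongs to a single factor, which must then contain the
layers as well.

\subsection{Renormalization}
Entanglement renormalization \cite{v} disentangles some of the spins by local
unitaries, discards them, and repeats. Read backwards, it describes a state by
the tensor network called a MERA. Quantum double models are fixed points of this
process \cite{av}. Haah found that his cubic code behaves differently: it splits
into two models, each of which splits again \cite{h1}. He observed that its
degeneracy is an obstruction to an ordinary MERA, and that it is described
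instead by a branching MERA in the sense of Evenbly and Vidal \cite{ev}. Dua,
Sarkar, Williamson and Cheng found such bifurcations in many other stabilizer
models \cite{dswc}.

The generalized $s$-source fixed points of \cite[\S\,2 and \S\,7]{sm} allow for
bifurcation, and also for unitaries with rapidly decaying tails. The conjecture
that they include all stable gapped phases is the basic assumption in the
argument given there for the general area law. A phase violating it is called a
\emph{dragon} in \cite{sm}.

The negative results closest to ours concern the more restrictive foliated
renormalization, in which one may only split off two-dimensional layers.
Degeneracy arguments exclude this for certain infinite-component Chern--Simons
theories \cite{ics} and for the Ising cage-net model \cite{cage}. Those results
do not address splittings into arbitrary three-dimensional states.

We show in Theorem~\ref{thm:dragon} that the phase of $H$ is a dragon. This holds
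for all scale factors, including unequal ones in the three directions, and for
any finite number of source types. It also holds for infinitely many types,
provided that they obey common bounds. In Theorem~\ref{thm:mera} we show that a
branching MERA of fixed range which is within a small constant of any ground
state of $H$ has bond dimension at least $e^{cL}$, with $c>0$. The area law
itself is not called into question by these results.

\section{Preliminaries}

\subsection{Spin systems; local unitaries}
A \emph{spin system} is a finite family of Hilbert spaces, called spins, each
located at a point of $\T$. Several spins may share a location. We denote the
system and the tensor product of its spins by the same letter $\cH$. For
$X\subset\T$, let $\cH(X)$ be the tensor product of the spins located in $X$,
and let $\cA_\cH(X)=\End\cH(X)\subset\End\cH$ be the algebra of operators
\emph{supported} in $X$. The tensor product of spin systems is given by the
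disjoint union of the families. \emph{Ancillas} are additional spins, each in a
pure state of its own. We write $\mathbf 0$ for their joint state.

\begin{defi}\label{def:local}
A unitary $U\colon\cH\to\cK$ between spin systems is \emph{$(t,\ep)$-local} if
the following holds for $U$, and likewise for $U^*$. For every $X\subset\T$,
every Hilbert space $R$ and every contraction $Y\in\cA_\cH(X)\otimes\End R$,
there is a contraction $Y'\in\cA_\cK(X^{+t})\otimes\End R$ with
$\|UYU^*-Y'\|\le\ep$.
\end{defi}

For example, a circuit whose light cones have radius at most $t$ is
$(t,0)$-local.

\begin{lem}\label{lem:compose}
The composite of a $(t,\ep)$-local and a $(t',\ep')$-local unitary is
$(t+t',\ep+\ep')$-local. A tensor product of $m$ unitaries, each
$(t,\ep)$-local, is $(t,m\ep)$-local.
\end{lem}

\begin{proof}
The first assertion is immediate. For the second, conjugate by one factor at a
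time. At each stage, count as part of $R$ those spins of the other factors on
which the operator acts. The support then grows only within the factor being
treated, and the errors add.
\end{proof}

\subsection{Quasi-local unitaries}
The \emph{lattice with sides $L_1,L_2,L_3$} is
$\Lambda=\prod_i(L_i^{-1}\Z/\Z)\subset\T$. Its points are called sites. We also
label them by $\prod_i\Z/L_i$, and we write $d(u,v)$ for the supremum distance in
these integer coordinates.

Let $f\colon\mathbb N\to[0,\infty)$ be \emph{rapidly decreasing}, i.e., decaying
faster than every power. Following \cite[\S\,2]{sm}, a unitary on a system of
spins located on $\Lambda$ is \emph{$f$-quasi-local} if it is the evolution for
unit time under a Hamiltonian $\sum_{v,\rho}K_{v,\rho}(t)$, piecewise continuous
in $t$, where $K_{v,\rho}(t)$ is supported on $\{u\mid d(u,v)\le\rho\}$ and has
norm at most $f(\rho)$.

The Lieb--Robinson bound \cite[Thm.\,3.1]{nsy}, applied with the weight
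$(1+d)^{-k}$, says the following. For each $k\ge4$ there is a constant
$C=C(f,k)$ such that, if $U$ or $U^*$ is $f$-quasi-local and $Y,Y'$ are
contractions supported on disjoint sets of sites $X,X'$, then
\[
\|[UYU^*,Y']\|\le C\sum_{u\in X,\;v\in X'}(1+d(u,v))^{-k}.
\]
The constant does not depend on $\Lambda$ or on the dimensions of the spins.

\begin{lem}\label{lem:lr}
Let $\ell=\min_iL_i$. For $t>0$ and $k\ge4$, an $f$-quasi-local unitary is
$(t,\,C|\Lambda|^2(t\ell)^{-k})$-local.
\end{lem}

\begin{proof}
Let $X$, $R$, $Y$ be as in Definition~\ref{def:local}. We may assume that $X$
contains a site, and regard $R$ as an extra spin at that site. Every site outside
$X^{+t}$ is at $d$-distance more than $t\ell$ from the sites of $X$. Average
$UYU^*$ under conjugation by the unitary group of the spins outside $X^{+t}$.
The average is a contraction supported in $X^{+t}$, and the commutator bound
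shows that it is within $C|\Lambda|^2(t\ell)^{-k}$ of $UYU^*$. The same argument
applies to $U^*$.
\end{proof}

\subsection{Topological codes}\label{ss:codes}
Consider a finite family of commuting projectors on a spin system $\cH$, each
given with a supporting set of diameter at most $r$. Let $P_X$ be the product of
those whose supporting set lies in $X$, and let $P=P_\T$.

\begin{defi}\label{def:code}
Such a family is a \emph{topological code} if $P\ne0$ and if, for every closed
cube $X\subset\T$ of side at most $9/10$,
\begin{equation}\label{eq:ltqo}
P_{X^{+r}}\,Y\,P_{X^{+r}}\in\C\,P_{X^{+r}}\qquad(Y\in\cA_\cH(X)).
\end{equation}
\end{defi}

Multiplying by $P$, we see that $PYP\in\C P$, and that the scalar in
\eqref{eq:ltqo} is $\langle\psi,Y\psi\rangle$ for any state $\psi$ in the range
of $P$. A topological code remains one if we adjoin ancillas and add to the
family the projector onto the state of each ancilla.

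For stability we rely on the following result. Here $X^+$ is a block of sites $X$
enlarged by one lattice step on every side.

\begin{thm}[{\cite[Thm.\,1]{bh}}]\label{thm:bh}
On the cubic lattice of side $L$, with spins of bounded dimension, let
$H_0=\sum Q_v$ be a sum of commuting projectors, one on each
$2\times2\times2$ block. Form $P$ and $P_X$ from the $1-Q_v$, and assume
$P\neq0$. Suppose that for every cube $X$ of at most $L/2$ sites on a side, and
every $Y$ supported in $X$,
\begin{enumerate}
\item[(i)] $PYP\in\C P$;
\item[(ii)] $YP=0$ implies $YP_{X^+}=0$.
\end{enumerate}
Then for each $\mu>0$ there are $J_0,c_1>0$, independent of $L$, with the
following property. Perturb $H_0$ by a Hermitian term on each cube, of norm at
most $Je^{-\mu\rho}$ for a cube of side $\rho$, where $J\le J_0$. Up to a shift,
the perturbed spectrum lies in the union of the intervals
\[
[\,j(1-c_1J)-\delta,\;j(1+c_1J)+\delta\,]\qquad(j=0,1,2,\dots),
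\]
where $\delta$ decays faster than every power of $L$.
\end{thm}

Along a uniformly gapped path of local Hamiltonians, the ground spaces are
related by $f$-quasi-local unitaries, with $f$ independent of the size
\cite{bmns}. Accordingly, we say that states $\psi$ and $\xi$ on $\Lambda$ are
\emph{$f$-equivalent} if $U(\psi\otimes\mathbf 0)=\xi\otimes\mathbf 0'$ for some
ancillas and some $f$-quasi-local $U$. In such a formula, the Hilbert spaces on
the two sides may be identified site by site in any way.

\subsection{Fidelity}\label{ss:fidelity}
The fidelity of two density operators is
$F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. We need three facts from
\cite[\S\,3.2]{w}. First, $F$ is multiplicative under tensor products. Second,
$F(\rho,\rho')\ge1-\frac12\|\rho-\rho'\|_1$. Third, there is Uhlmann's theorem:
if $\varphi\in S\otimes M$ and $\varphi'\in S\otimes M'$ are purifications of
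density operators $\rho$ and $\rho'$ on $S$, and $\dim M\le\dim M'$, then there
is an isometry $W\colon M\to M'$ with
$|\langle\varphi',(1\otimes W)\varphi\rangle|=F(\rho,\rho')$.

\section{Factorization of ground spaces}

Throughout this section we fix a topological code on $\cH$, a state $\psi$ with
$P\psi=\psi$, spin systems $\cK_1,\dots,\cK_m$, and states
$\varphi_i\in\cK_i$. Put $\cK=\bigotimes\cK_i$ and
$\varphi=\bigotimes\varphi_i$. We also fix $0<\ep<1$ and an $(r,\ep)$-local
unitary $U\colon\cH\to\cK$ with $\|U\psi-\varphi\|\le\ep$. For an operator $Y$ on
$\cH$ we write $\wh Y=UYU^*$.

\subsection{Product tests}
The projectors $\wh P_X$ need not be close to tensor products. We replace them
by operators which are built from the $\varphi_i$ alone. These accept every
ground state, and reject everything that $\wh P_X$ rejects.

\begin{prop}\label{prop:test}
Let $X$ be a closed cube of side $3/5$. There are positive contractions $\Pi_i$
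on $\cK_i$ such that $\Pi=\bigotimes\Pi_i$ satisfies
\begin{enumerate}
\item[(a)] $(1-\wh P_X)\Pi=O(\ep)$;
\item[(b)] $(1-\Pi)\wh P=O(\ep^{1/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
Divide $\T$ into $B=X^{+r}$, $M=X^{+4r}\setminus B$ and
$C=\T\setminus X^{+4r}$. Let $\rho_B$, $\rho_C$, $\rho_{BC}$ be the reduced
density operators of $\varphi$. We first show that
\begin{equation}\label{eq:decouple}
\|\rho_{BC}-\rho_B\otimes\rho_C\|_1=O(\ep).
\end{equation}
Let $P'=P_{X^{+3r}}$, and choose a contraction $Q\in\cA_\cK(B\cup M)$ within
$\ep$ of $UP'U^*$. Since $P'\psi=\psi$, both $Q\varphi$ and $Q^*\varphi$ equal
$\varphi+O(\ep)$.

Let $Y\in\cA_\cK(B)\otimes\End R$ be a contraction, and let $Y_\varphi\in\End R$
be its partial expectation in $\varphi$. Choose a contraction
$Y'\in\cA_\cH(X^{+2r})\otimes\End R$ within $\ep$ of $U^*YU$. By
\eqref{eq:ltqo} and linearity, $P'Y'P'=P'\otimes Y'_\psi$. Also
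$Y'_\psi=Y_\varphi+O(\ep)$. Therefore
\[
QYQ=Q\otimes Y_\varphi+O(\ep).
\]
Both $QYQ$ and $Q\otimes Y_\varphi$ act trivially on $\cK(C)$, so the same
estimate holds for them as operators on $\cK(B\cup M)\otimes R$. Now take
$R=\cK(C)$, so that this space is $\cK$, and take expectations in $\varphi$. We
obtain
\[
\tr(\rho_{BC}Y)=\tr((\rho_B\otimes\rho_C)Y)+O(\ep)
\]
for every contraction $Y$ on $\cK(B\cup C)$. This is \eqref{eq:decouple}.

Write $\rho_{i,B}$, $\rho_{i,C}$, $\rho_{i,BC}$ for the reduced density operators
of $\varphi_i$. Choose purifications $\alpha_i\in\cK_i(B)\otimes E_i$ of
$\rho_{i,B}$ and $\beta_i\in E_i'\otimes\cK_i(C)$ of $\rho_{i,C}$, with $E_i$
sufficiently large. Uhlmann's theorem gives isometries
$W_i\colon\cK_i(M)\to E_i\otimes E'_i$ such that
\[
|\langle\alpha_i\otimes\beta_i,W_i\varphi_i\rangle|
=F(\rho_{i,BC},\rho_{i,B}\otimes\rho_{i,C}).
\]
Define
\[
\Pi_i=W_i^*\,(|\alpha_i\rangle\langle\alpha_i|\otimes1)\,W_i .
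\]
With $W=\bigotimes W_i$ and $\alpha=\bigotimes\alpha_i$, we have
$\Pi=W^*(|\alpha\rangle\langle\alpha|\otimes1)W$. This operator is supported in
$B\cup M$. By \eqref{eq:decouple} and \S\,\ref{ss:fidelity},
\begin{equation}\label{eq:accept}
\langle\varphi,\Pi\varphi\rangle\ge F(\rho_{BC},\rho_B\otimes\rho_C)^2=1-O(\ep).
\end{equation}

An operator $Y\in\cA_\cK(B)$ satisfies $YW^*=W^*Y$, and so
$\|Y\Pi\|\le\|Y\alpha\|=\|Y\varphi\|$. Take for $Y$ a contraction within $\ep$ of
$1-\wh P_X$. Then $\|Y\varphi\|\le2\ep$, which proves (a).

Finally, $U^*\Pi U$ is within $\ep$ of an operator $Y''$ supported in the cube
$X^{+5r}$. We have $PY''P=\langle\psi,Y''\psi\rangle P$, and the scalar is
$1+O(\ep)$ by \eqref{eq:accept}. Hence $\wh P(1-\Pi)\wh P=O(\ep)$. Since
$(1-\Pi)^2\le1-\Pi$, this proves (b).
\end{proof}

\subsection{The factorization theorem}

\begin{thm}\label{thm:factor}
If $\ep$ is smaller than a suitable absolute constant, then there are projectors
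$P_i$ on $\cK_i$ such that
\[
\wh P=P_1\otimes\dots\otimes P_m+O(\ep^{1/4}).
\]
\end{thm}

We will first approximate $\wh P$ by a tensor product of positive operators. The
next lemma rounds these to projectors, with no loss depending on $m$.

\begin{lem}\label{lem:round}
Let $S_1,\dots,S_m$ be positive operators, and suppose that $S=\bigotimes S_i$ is
within $\theta\le1/10$ of a non-zero projector $Q$. Then $Q$ is within $4\theta$
of a tensor product of projectors.
\end{lem}

\begin{proof}
The norm of $S$ is within $\theta$ of $1$. After rescaling we may therefore
assume that $\|S_i\|=1$ for all $i$ and that $\|S-Q\|\le2\theta$. The spectrum of
$S$ then lies in $[0,2\theta]\cup I$, where $I=[1-2\theta,1]$. Let $P_i$ be the
spectral projector of $S_i$ for $I$.

Choose an eigenvalue $\lambda_i$ of each $S_i$. Since $1$ is an eigenvalue of
every $S_i$, each partial product $\lambda_1\cdots\lambda_j$ is an eigenvalue of
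$S$. If all the $\lambda_i$ lie in $I$, then so do all the partial products, by
induction and the inequality $(1-2\theta)^2>2\theta$. If some $\lambda_i$ lies
outside $I$, then so does $\lambda_1\cdots\lambda_m$. Thus $\bigotimes P_i$ is the
spectral projector of $S$ for $I$, and it is within $2\theta$ of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $X_1,\dots,X_8$ be the cubes each of whose three sides is one of the arcs
$[0,3/5]$ and $[1/2,11/10]$. Every set of diameter at most $r$ lies in one of
them. So the commuting projectors $\wh P_{X_j}$ have product $\wh P$, and
\[
1-\wh P\le\sum_{j=1}^8(1-\wh P_{X_j}).
\]
Let $\Pi^{(j)}$ be given by Proposition~\ref{prop:test} for $X_j$, and put
$T=\Pi^{(8)}\cdots\Pi^{(1)}$. This is a contraction, and it is a tensor product
of operators on the $\cK_i$.

Let $v$ be a unit vector with $\wh Pv=0$. Put $v_0=v$, $v_j=\Pi^{(j)}v_{j-1}$ and
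$\delta=1-\|Tv\|^2$. A positive contraction $\Pi$ satisfies
$(1-\Pi)^2\le1-\Pi^2$, whence
\[
\|v_j-v_{j-1}\|^2\le\|v_{j-1}\|^2-\|v_j\|^2 .
\]
Summing and using the Cauchy--Schwarz inequality, we get
$\|v_j-v\|\le\sqrt{8\delta}$. By Proposition~\ref{prop:test}(a),
$(1-\wh P_{X_j})v_j=O(\ep)$. Hence
\[
1\le\sum_j\|(1-\wh P_{X_j})v\|^2\le8\bigl(\sqrt{8\delta}+O(\ep)\bigr)^2 .
\]
For small $\ep$ this forces $\delta\ge1/256$. So $T'=(1-\wh P)T(1-\wh P)$ has
norm at most $\lambda=(255/256)^{1/2}$.

By Proposition~\ref{prop:test}(b) and its adjoint, both $T\wh P$ and $\wh PT$
equal $\wh P+O(\ep^{1/2})$. Thus $T$ is within $O(\ep^{1/2})$ of the contraction
$\wh P+T'$, and
\[
\|T^k-\wh P\|\le\lambda^k+O(k\ep^{1/2}).
\]
For $k=\lceil\ep^{-1/4}\rceil$ the right side is $O(\ep^{1/4})$. Now apply
Lemma~\ref{lem:round} to $S=(T^k)^*T^k$ and $Q=\wh P$.
\end{proof}

\section{A layered gauge theory}

In this section $\Lambda$ is the lattice with sides $L_1,L_2,L_3\ge100$. Its
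edges thus have length at most $r$. We write $(x,y,z)$ for the coordinates on
$\T$. The $L_3$ lattice planes on which $z$ is constant are the \emph{layers}.
Edges and elementary squares lying in a layer are \emph{horizontal}, and the
others are \emph{vertical}. As usual, $S_3$ is the symmetric group on three
letters and $A_3\cong\Z/3$ is the kernel of $\sgn\colon S_3\to\{\pm1\}$.

\subsection{The Hamiltonian}
A \emph{configuration} $c$ assigns an element $c(e)\in S_3$ to each horizontal
edge and an element $c(e)\in\{\pm1\}$ to each vertical edge. Edges are oriented in
the positive coordinate directions, and a reversed edge carries the inverse
label. The \emph{sign} of $c$ is the cochain $\sigma$ equal to $\sgn c(e)$ on
horizontal edges and to $c(e)$ on vertical ones. A \emph{gauge transformation}
$g\colon\Lambda\to S_3$ acts on the label of an edge $e$ from $u$ to $v$ by
\[
(gc)(e)=
\begin{cases}
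g(u)\,c(e)\,g(v)^{-1}&\text{if $e$ is horizontal,}\\
\sgn g(u)\;c(e)\;\sgn g(v)&\text{if $e$ is vertical.}
\end{cases}
\]
We say that $c$ is \emph{flat} at a horizontal square if the ordered product of
its labels around the square is $1$, and at a vertical square if the product of
$\sigma$ around the square is $1$. These conditions are gauge invariant.

Let $\cH$ have the configurations as an orthonormal basis. We place the label of
each edge at its initial site. Then $\cH$ is a spin system with one spin
$\C^6\otimes\C^6\otimes\C^2$ at each site. Let $\mathsf G_v$ be the average of
the six gauge transformations supported at $v$. Let $\mathsf F_v$ be the
projector onto the configurations which are flat at the three squares
\emph{based at $v$}, namely those with corners $v,v+e_i,v+e_j,v+e_i+e_j$. All
these projectors commute. In integer coordinates, put
\[
Q_v=1-\mathsf F_v\,\mathsf G_{v+(1,1,1)},\qquad\qquad H=\sum_{v\in\Lambda}Q_v .
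\]
The projector $Q_v$ is supported on the block $v+\{0,1\}^3$, and $H$ is
translation invariant. We form $P$ and $P_X$ from the $1-Q_v$. The ground space
$V=P\cH$ has an orthonormal basis consisting of the normalized sums over the
gauge orbits of flat configurations.

Two operations will be used repeatedly. The first changes the sign. Any function
$\eta\colon\Lambda\to\{\pm1\}$ lifts to a gauge transformation which is $1$
wherever $\eta$ is $1$, and this multiplies $\sigma$ by the coboundary of $\eta$.
The second works within one layer.

\begin{lem}\label{lem:layer}
Let $K$ be a connected subcomplex of a layer, with a base point. Suppose that $c$
and $c'$ are flat at the squares of $K$, have the same sign on $K$, and have the
same holonomy $\pi_1(K)\to S_3$. Then $c'=gc$ on $K$ for an $A_3$-valued $g$
which is supported on $K$ and is $1$ at the base point. Such a $g$ changes no
vertical label.
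\end{lem}

\begin{proof}
Let $\gamma$ be a path in $K$ from the base point to $v$, and let $c(\gamma)$ be
the ordered product along it. Put $g(v)=c'(\gamma)^{-1}c(\gamma)$. The hypotheses
show that this is independent of $\gamma$ and has sign $1$. Clearly $gc=c'$
on~$K$.
\end{proof}

\subsection{Ground states}
The sign of a flat configuration is a cocycle. Let
$h=(h_1,h_2,h_3)\in\{\pm1\}^3$ be its holonomies around the three coordinate
circles. They are gauge invariant.

\begin{prop}\label{prop:count}
The number of gauge orbits of flat configurations with a given $h$ is
$(9^{L_3}+1)/2$ if $h_1=h_2=1$, and is $1$ otherwise. In particular
$\dim V=9^{L_3}+7$.
\end{prop}

\begin{proof}
Fix a cocycle $\sigma$ with holonomies $h$. Each orbit in question contains a
configuration of sign $\sigma$. A gauge transformation $g$ preserves $\sigma$ if
and only if $\sgn g$ is constant.

We first count flat configurations of sign $\sigma$ modulo $A_3$-valued gauge
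transformations. This can be done one layer at a time. The based holonomy of a
layer is a commuting pair $(s_1,s_2)$ in $S_3$ with $\sgn s_i=h_i$. Every such
pair occurs: take any flat labelling of the layer with that holonomy, and correct
its sign by a gauge transformation which is $1$ at the base point. By
Lemma~\ref{lem:layer}, the classes in one layer therefore correspond to these
pairs modulo conjugation by $A_3$.

If $(h_1,h_2)\ne(1,1)$, one member of the pair is a transposition, and it
determines the other. The three transpositions are conjugate under $A_3$, so
there is one class. If $h_1=h_2=1$, there are nine classes in each layer, and the
classes for the whole lattice form the set $A_3^{2L_3}$. A gauge transformation
of constant sign $-1$ acts on this set by inversion, which has one fixed point.
\end{proof}

For $k=0,1$, let $Z_k$ be the operator on $V$ which multiplies each basis vector
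by $h_2^kh_3$. This is the holonomy of the sign around a loop of homology class
$(0,k,1)$. The numbers in Proposition~\ref{prop:count} do not depend on $h_3$,
and exactly four orbits have $h_2=-1$. We record what this means.

\begin{cor}\label{cor:Z}
The commuting Hermitian involutions $Z_0$ and $Z_1$ have trace $0$. The
$(-1)$-eigenspace of $Z_0Z_1$ has dimension $4$.
\end{cor}

\subsection{Operators supported in a box}
The following is the analogue for $H$ of the local topological order of quantum
double models proved in \cite{cui}.

\begin{prop}\label{prop:box}
In integer coordinates, let $X=\prod_i[a_i,b_i]$ have at most $L_i-3$ sites on
its $i$-th side, and let $X^+=\prod_i[a_i-1,b_i+1]$. Then
$P_{X^+}YP_{X^+}\in\C P_{X^+}$ for every $Y\in\cA_\cH(X)$.
\end{prop}

\begin{proof}
Let $E$ be the set of edges starting in $X$. Let $\cF$ be the set of
configurations which are flat at the squares based in $\prod[a_i-1,b_i]$. These
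squares include all those containing an edge of $E$. Let $\cG$ be the group of
gauge transformations supported in $\prod[a_i,b_i+1]$, a set which contains both
ends of every edge of $E$. The range of $P_{X^+}$ has an orthonormal basis
consisting of the normalized sums over the $\cG$-orbits in $\cF$. Let
$\cG_0\subset\cG$ be the subgroup which changes no label outside $E$, in any
configuration. We make two observations.

1) \emph{The restrictions to $E$ of the elements of $\cF$ form a single
$\cG$-orbit $\Omega$.} The edges of $E$ are those of the solid box $X$ together
with some pendant edges. So the sign can be made trivial on $E$. In each layer
meeting $X$, the horizontal edges of $E$ are those of a rectangle together with
some pendant edges. Lemma~\ref{lem:layer} makes their labels trivial without
disturbing the vertical ones.

2) \emph{If $c,c'\in\cF$ agree outside $E$, then $c'\in\cG_0c$.} The product
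$\sigma\sigma'$ of their signs is $1$ outside $E$. Lift $X$ to $\Z^3$, and extend
$\sigma\sigma'$ from $E$ to all edges of $\Z^3$ by $1$. We get a cocycle, which
is the coboundary of some $\eta$. The edges of $\Z^3$ outside $E$ form a
connected graph, since from each point outside $X$ there is a coordinate ray
which avoids $X$. We may thus take $\eta=1$ at both ends of every edge outside
$E$. Then $\eta$ lifts to an element of $\cG_0$, and so we may assume that
$\sigma=\sigma'$.

In each layer meeting $X$, apply Lemma~\ref{lem:layer} to the rectangle
$K=[a_1-1,b_1+1]\times[a_2-1,b_2+1]$, based at a corner. If $c$ and $c'$ agree on
an edge of $K$ and the resulting $g$ is $1$ at one end, then $g$ is $1$ at the
other. The edges of the boundary of $K$ lie outside $E$, and every edge of $K$
outside $E$ starts on that boundary. Hence $g$ is $1$ at both ends of every
horizontal edge outside $E$, and $g\in\cG_0$. This proves 2).

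By linearity, assume $Y=|\alpha'\rangle\langle\alpha|$, where $\alpha,\alpha'$
are labellings of $E$. Let $c\in\cF$ restrict to $\alpha$. If
$\alpha'\notin\cG_0\alpha$, then replacing $\alpha$ by $\alpha'$ takes $c$ out of
$\cF$, by 2). In that case $P_{X^+}YP_{X^+}=0$. If $\alpha'=g\alpha$ with
$g\in\cG_0$, the replacement takes $c$ to $gc$. Then $P_{X^+}YP_{X^+}$ multiplies
each basis vector by the proportion of its orbit which restricts to $\alpha$. By
1), this proportion is $1/|\Omega|$ if $\alpha\in\Omega$ and is $0$ otherwise,
for every orbit.
\end{proof}

\begin{cor}\label{cor:stable}
The projectors $1-Q_v$ form a topological code. On cubic lattices, $H$ satisfies
the hypotheses of Theorem~\ref{thm:bh}, and so defines a stable gapped phase.
\end{cor}

\begin{proof}
The sites in a cube of side at most $9/10$ form a box as in
Proposition~\ref{prop:box}, if there are any. This gives \eqref{eq:ltqo}. The
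proposition also gives (i) of Theorem~\ref{thm:bh}. For (ii), write
$P_{X^+}Y^*YP_{X^+}=\lambda P_{X^+}$. If $YP=0$, then multiplying by $P$ shows
that $\lambda=0$.
\end{proof}

\subsection{Operators supported in a tube}
For $k=0,1$, put
\[
T_k(t)=\{(x,y,z)\in\T\mid |x|\le t,\ |y-kz|\le t\},
\]
where $|\cdot|$ is the distance to $0$ in $\mathbb R/\Z$. Note that
$T_k(t)^{+r}\subset T_k(t+2r)$. For small $t$, these tubes wind around the torus
but meet each layer in a contractible set. For this reason they see only one bit
of information about a ground state.

\begin{prop}\label{prop:tube}
Let $k\in\{0,1\}$.
\begin{enumerate}
\item[(a)] There is a unitary in $\cA_\cH(T_k(r))$ which preserves $V$ and
restricts to $Z_k$.
\item[(b)] The compression to $V$ of any operator in $\cA_\cH(T_k(1/10))$ is a
linear combination of $1$ and $Z_k$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider the following lattice loop in the plane $x=0$. In the layer
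$z=j/L_3$, move from $y=\lfloor kjL_2/L_3\rfloor/L_2$ to
$y=\lfloor k(j+1)L_2/L_3\rfloor/L_2$, and then step up to the next layer. This
loop lies in $T_k(r)$ and has class $(0,k,1)$. Take the operator which multiplies
a configuration by the product of its sign along the loop.

(b) Let $E$ be the set of edges starting in $T_k(1/10)$, and let $E'$ be the set
of edges with both ends in $T_k(1/5)$. A square containing an edge of $E$ has all
its edges in $E'$. Let $c$ and $c'$ be flat, with signs $\sigma$ and $\sigma'$.
Again we make two observations.

1) \emph{If $c$ and $c'$ agree outside $E$, they are gauge equivalent.} Choose a
lattice plane $x=x_0$ missing $T_k(1/10)$. In each layer, choose a lattice circle
in the $x$-direction which also misses it. The edges of this plane and of these
circles form a connected graph $\Theta$, on which $c=c'$. Since $\Theta$ contains
a circle in each of the three directions, $\sigma\sigma'$ is the coboundary of
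some $\eta$, and we can take $\eta=1$ on $\Theta$. So we may assume
$\sigma=\sigma'$, while keeping $c=c'$ on $\Theta$. In each layer, $\Theta$
contains two circles through a common point which generate the fundamental group
of the layer. Now apply Lemma~\ref{lem:layer} to each whole layer.

2) \emph{If $c$ and $c'$ have the same value of $h_2^kh_3$, their restrictions to
$E'$ are gauge equivalent.} Choose an irrational $t$ between $2/5$ and $3/5$. Let
$\tau_1$ (resp.~$\tau_2$) be the cocycle which is $-1$ exactly on the edges
crossing the surface $x=t$ (resp.~$y-kz=t$). Both are $1$ on $E'$. Their
holonomies are $(-1,1,1)$ and $(1,-1,(-1)^k)$, which generate the group of all
$h$ with $h_2^kh_3=1$. Hence $\sigma\sigma'$ is cohomologous to a cocycle which
is $1$ on $E'$, and we may assume that $\sigma=\sigma'$ on $E'$. Each layer meets
$T_k(1/5)$ in a rectangle, and we apply Lemma~\ref{lem:layer} to these
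rectangles.

Let $Y=|\alpha'\rangle\langle\alpha|$, where $\alpha,\alpha'$ are labellings of
$E$. By 1), the compression of $Y$ is diagonal in the orbit basis. Its entry at
an orbit is the proportion of the configurations in that orbit which restrict to
$\alpha$ and remain flat when $\alpha$ is replaced by $\alpha'$. This condition
involves only the labels on $E'$. The uniform distribution on the orbit of $c$
restricts to the uniform distribution on the orbit of $c|_{E'}$. By 2), the entry
therefore depends only on $h_2^kh_3$.
\end{proof}

\subsection{Indecomposability}
From now on $\cH$ may include ancillas, and $V$ and $P$ are tensored with their
state $\mathbf 0$. We still have a topological code (\S\,\ref{ss:codes}).
Proposition~\ref{prop:tube} also continues to hold, as one sees by first taking
the partial expectation in $\mathbf 0$. Here is our main result on $H$.

\begin{thm}\label{thm:main}
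There is an absolute constant $\ep_0>0$ with the following property. Let $\psi$
be any ground state of $H$, and let
$U\colon\cH\to\cK_1\otimes\dots\otimes\cK_m$ be an $(r,\ep_0)$-local unitary.
Suppose that
\[
\|U(\psi\otimes\mathbf 0)-\varphi_1\otimes\dots\otimes\varphi_m\|\le\ep_0
\]
for some states $\varphi_i\in\cK_i$. Then $\dim\cK_j\ge(9^{L_3}+7)/4$ for some
$j$.
\end{thm}

In view of Theorem~\ref{thm:factor}, we have to understand how the ground space
can split. It is enough to consider two factors.

\begin{prop}\label{prop:two}
Let $U\colon\cH\to\cK_1\otimes\cK_2$ be $(r,\theta)$-local, and suppose that
$UPU^*$ is within $\theta$ of $P_1\otimes P_2$, where $P_i$ is a projector on
$\cK_i$. If $\theta>0$ is smaller than a suitable absolute constant, then $P_1$
or $P_2$ has rank at most $4$.
\end{prop}

\begin{proof}
Let $\cK=\cK_1\otimes\cK_2$, and let $V_i$ be the range of $P_i$. The map
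$(P_1\otimes P_2)U\colon V\to V_1\otimes V_2$ is bijective, with singular values
in $[1-\theta,1]$. The unitary part of its polar decomposition is within
$2\theta$ of $U|_V$. We use this unitary to identify $V$ with $V_1\otimes V_2$.
Then, for every contraction $Y$ on $\cK\otimes R$, the compression of $Y$ to
$V_1\otimes V_2\otimes R$ is within $O(\theta)$ of the compression of $U^*YU$ to
$V\otimes R$.

Fix $k$, and put $Z=Z_k$. We claim that \emph{$Z$ is within $O(\theta^{1/2})$ of
$\End V_1\otimes1$ or of $1\otimes\End V_2$.}

By Proposition~\ref{prop:tube}(a) and the locality of $U$, there is a contraction
$Y\in\cA_\cK(T_k(3r))$ whose compression to $V_1\otimes V_2$ is $Z+O(\theta)$.
Let $R$ be a second copy of $V_2$. Compressing $Y$ in the factor $\cK_2$ only, we
obtain a contraction
\[
Y'\in\cA_{\cK_1}(T_k(3r))\otimes\End R .
\]
Regard $Y'$ as an operator on $\cK_1\otimes\cK_2\otimes R$ which acts trivially
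on $\cK_2$. We compute its compression to $V_1\otimes V_2\otimes R$ in two ways.
By construction it is $Z_{1R}+O(\theta)$, where $Z_{1R}$ is $Z$ acting on
$V_1\otimes R$. On the other hand, $U^*Y'U$ is within $\theta$ of an element of
$\cA_\cH(T_k(5r))\otimes\End R$. Proposition~\ref{prop:tube}(b) therefore gives
$\alpha,\beta\in\End R$ with
\begin{equation}\label{eq:copy}
Z_{1R}=1_V\otimes\alpha+Z\otimes\beta+O(\theta).
\end{equation}
Average \eqref{eq:copy} under conjugation by the unitary group of $V_2$. The left
side is unchanged. On the right, $Z$ is replaced by an element
$\bar Z\in\End V_1\otimes1$. Subtracting the two equations, we find that
\[
\|Z-\bar Z\|\,\|\beta\|=O(\theta).
\]
If $\|\beta\|\ge\theta^{1/2}$, then $Z=\bar Z+O(\theta^{1/2})$. Otherwise
\eqref{eq:copy} says that $Z=1\otimes\alpha+O(\theta^{1/2})$ on
$V_1\otimes V_2$. This proves the claim.

Suppose that $Z_0$ and $Z_1$ are close to operators on different factors. The
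normalized trace $\tau$ on $V_1\otimes V_2$ then satisfies
\[
\tau(Z_0Z_1)=\tau(Z_0)\tau(Z_1)+O(\theta^{1/2}).
\]
By Corollary~\ref{cor:Z}, the left side is $1-8/\dim V\ge1/2$, while
$\tau(Z_0)=0$. This is impossible for small $\theta$.

So both are close to operators on the same factor, say $V_1$. Then $Z_0Z_1$ is
at distance less than $1$ from some $A\otimes1$, and we may replace $A$ by its
Hermitian part. Since $Z_0Z_1$ has eigenvalues $\pm1$, the two operators have
the same number of negative eigenvalues, counted with multiplicity. For $Z_0Z_1$
this number is $4$. For $A\otimes1$ it is a multiple of $\dim V_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_i$ be the projectors given by Theorem~\ref{thm:factor}, and let $d_i$ be
their ranks. Projectors at distance less than $1$ have equal ranks, so
$d_1\cdots d_m=\dim V$ when $\ep_0$ is small. Proposition~\ref{prop:two} applies
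to every division of the factors into two groups. Thus, in every such division,
the product of the $d_i$ over one of the groups is at most $4$.

Let $j$ be the least index with $d_1\cdots d_j>4$. Then $d_1\cdots d_{j-1}\le4$
and $d_{j+1}\cdots d_m\le4$. So $d_j\ge(\dim V)/16>4$. It follows that
$\prod_{i\ne j}d_i\le4$, and hence that $\dim\cK_j\ge d_j\ge(\dim V)/4$.
\end{proof}

\section{Renormalization}

\subsection{Generalized $s$-source fixed points}
Fix integers $b_1,b_2,b_3\ge2$ and $m_1,m_2,m_3\ge1$. Let $\Lambda_n$ be the
lattice with sides $b_i^nm_i$. A state \emph{on $\Lambda_n$ of local dimension at
most $D$} is a state of a system having one spin, of dimension at most $D$, at
each site. A state on $\Lambda_{n-1}$ can be placed on any translate of
$\Lambda_{n-1}$ inside $\Lambda_n$.

\begin{defi}\label{def:scheme}
A \emph{generalized $s$-source scheme} consists of positive integers $s$ and $D$,
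a rapidly decreasing function $f$, and for each $n\ge0$ a set $\cS_n$ of states
on $\Lambda_n$ of local dimension at most $D$. We require that for $n\ge1$, every
$\xi\in\cS_n$ satisfy a relation
\begin{equation}\label{eq:step}
U(\xi\otimes\mathbf 0)=\xi_1\otimes\dots\otimes\xi_p\otimes\mathbf 0'
\end{equation}
in which
\begin{enumerate}
\item[(a)] $p\le s$, and each $\xi_i$ belongs to $\cS_{n-1}$ and is placed on a
translate of $\Lambda_{n-1}$ in $\Lambda_n$;
\item[(b)] the ancillas are located on $\Lambda_n$, and each has dimension at
most $D$;
\item[(c)] $U$ is $f$-quasi-local.
\end{enumerate}
A phase is a \emph{generalized $s$-source fixed point} if it has a representative
Hamiltonian and a scheme such that $\cS_n$ contains a ground state for all
large~$n$.
\end{defi}

\begin{rems}
1) For $b_1=b_2=b_3=2$ and one family of states, this is
\cite[Definition\,1]{sm}. The requirements that $D$ and $f$ be independent of the
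size are made in \cite[\S\,2]{sm}. In the generalized form, the sources $\xi_i$
may be ground states of other types, which are themselves assembled in the same
way. A matrix records how many of each type are used. We have collected all the
types in the sets $\cS_n$.

2) We use the same $s$, $D$ and $f$ for all types. This is automatic when there
are finitely many types, and it is what we mean by a fixed point when there are
infinitely many. We make no assertion about infinite sequences of types with no
common bounds.

3) We do not require the sources to be translation invariant, or to be ground
states. Nor do we require $U$ to be periodic, or to be related to the unitaries
used at other sizes. A scheme which factors whole ground spaces, as in \cite{h1},
gives one in our sense: choose a ground state of each type at the smallest size,
and apply the inverse unitaries.
\end{rems}

\begin{thm}\label{thm:dragon}
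Let $(\cS_n)$ be a generalized $s$-source scheme, and let $f'$ be rapidly
decreasing. For all sufficiently large $N$, no ground state of $H$ on $\Lambda_N$
is $f'$-equivalent, using ancillas of bounded dimension, to a member of $\cS_N$.
In particular, the stable gapped phase of $H$ is not a generalized $s$-source
fixed point, for any scale factors $b_i\ge2$.
\end{thm}

\begin{proof}
Enlarging $f$ and $D$, we may assume that $f'=f$ and that all ancillas have
dimension at most $D$. Choose $0<\kappa<1$ with $(b_1b_2b_3)^\kappa<2$. Suppose
that a ground state $\psi$ on $\Lambda_N$ is $f$-equivalent to $\xi\in\cS_N$, and
put $n=\lceil\kappa N\rceil$.

Apply the unitary which carries $\psi$ to $\xi$. Then apply \eqref{eq:step} to
$\xi$, then to each of its sources, and so on until all the sources lie in
$\cS_n$. Adjoin at the outset all the ancillas which will be needed. We obtain a
unitary $U$ for which $U(\psi\otimes\mathbf 0)$ is a tensor product of members of
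$\cS_n$ and states of single ancillas. Each of these factors lies in a space of
dimension at most $D^{|\Lambda_n|}$.

The unitary $U$ is a composite of at most $N+1$ stages. Each stage is a tensor
product of an identity and of at most $s^N$ unitaries, each of which is
$f$-quasi-local on a translate of some $\Lambda_j$ with $n\le j\le N$. All sides
of these lattices are at least $2^n$. Apply Lemma~\ref{lem:lr} with
$t=r/(N+1)$, and then Lemma~\ref{lem:compose}. We find that for every $k\ge4$,
$U$ is $(r,\ep_N)$-local with
\[
\ep_N=(N+1)\,s^N\,C(f,k)\,|\Lambda_N|^2\Bigl(\frac{N+1}{r\,2^{\kappa N}}\Bigr)^{k}.
\]
Fix $k$ so large that $2^{\kappa k}>s(b_1b_2b_3)^2$. Then $\ep_N\to0$ as
$N\to\infty$.

For large $N$, Theorem~\ref{thm:main} now applies. Since $\Lambda_N$ has at least
$2^N$ layers, it gives
\[
|\Lambda_n|\log D\ge2^N\log9-\log4 .
\]
But $|\Lambda_n|\le m_1m_2m_3(b_1b_2b_3)^{\kappa N+1}$, so that
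$|\Lambda_n|/2^N\to0$. This is a contradiction once $N$ is large.
\end{proof}

Together with Corollary~\ref{cor:stable}, this disproves
\cite[Conjecture\,1]{sm}.

\subsection{Branching MERA}
Now let $\Lambda_n$ be the cubic lattice of side $2^n$, and let $\rho\ge1$. Let
$\xi$ be a state on $\Lambda_n$ of local dimension at most $\chi$. We say,
recursively, that $\xi$ is a \emph{branching MERA of bond dimension $\chi$ and
range $\rho$} if $n=0$, or if \eqref{eq:step} holds with a
$(\rho2^{-n},0)$-local $U$, with ancillas of dimension at most $\chi$, and with
any number of states $\xi_i$ of the same kind on translates of $\Lambda_{n-1}$.

This includes the networks of \cite{ev}, for every pattern of branching, with
$\rho$ a constant determined by the layout of one layer of tensors. Indeed, an
isometry $w\colon S\to S'$ in such a network can be written as a unitary on
$S\otimes S'$ sending $v\otimes\mathbf 0$ to $\mathbf 0'\otimes wv$. The tensors
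may vary with the position, the level and the size of the system.

\begin{thm}\label{thm:mera}
Let $L=2^N\ge100$, and let $\ep_0$ be as in Theorem~\ref{thm:main}. If a
branching MERA of bond dimension $\chi$ and range $\rho$ is within $\ep_0$ of some
ground state of $H$ on $\Lambda_N$, then
\[
\log\chi\ge\frac{2L}{(200\rho)^3}.
\]
\end{thm}

\begin{proof}
Let $n$ be the least integer with $2^n\ge100\rho$, or let $n=N$ if that is
smaller. Undo the levels $N,N-1,\dots,n+1$ of the network. If there are any such
levels, their ranges add up to at most $\rho2^{-n}\le r$. By
Lemma~\ref{lem:compose}, the composite is $(r,0)$-local. It carries the MERA
state, with ancillas, to a product of states in spaces of dimension at most
$\chi^{8^n}$. Since $8^n\le(200\rho)^3$, Theorem~\ref{thm:main} gives
\[
(200\rho)^3\log\chi\ge L\log9-\log4\ge2L.\qedhere
\]
\end{proof}

\end{document}
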